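\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frtg}{{\tilde{\mathfrak g}}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\subo}{_{\bar 0}}
\newcommand{\subuno}{_{\bar 1}}
\newcommand{\fo}[2]{\langle #1\vert #2\rangle}
\DeclareMathOperator{\frsl}{{\mathfrak{sl}}}
\DeclareMathOperator{\frsp}{{\mathfrak{sp}}}
\DeclareMathOperator{\frso}{{\mathfrak{so}}}
\DeclareMathOperator{\frpsl}{{\mathfrak{psl}}}
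\DeclareMathOperator{\frgl}{{\mathfrak{gl}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Elduque's simple Lie superalgebras]{A short construction of Elduque's
simple Lie superalgebras in characteristic $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B50; Secondary 17B25, 17B70}
\keywords{Simple Lie superalgebra, characteristic three, grading, symplectic module}

\begin{abstract}
Elduque's simple Lie superalgebras of dimension $18$, $35$, $54$, $98$ and
$189$ in characteristic $3$ are obtained directly from their even and odd
parts. In each case these parts carry gradings of the same shape, and it is
shown that this shape forces the Jacobi identity. The argument uses only
degrees and Schur's Lemma. It also shows that the five superalgebras are
determined by their even and odd parts.
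\end{abstract}

\maketitle

\section{Introduction}

Let $\frs$ be a Lie algebra with a nondegenerate invariant symmetric form
$\kappa$, and let $T$ be an $\frs$-module with a nondegenerate invariant
alternating form $(.\vert.)$. These data give a well-known candidate for a Lie
superalgebra (see \cite{Kostant}):
\begin{equation}\label{eq:bracket}
\frtg=\frs\oplus T,\qquad \kappa(s,[x,y])=(sx\vert y)
\quad (s\in\frs,\ x,y\in T).
\end{equation}
Only the Jacobi identity for three odd elements is in doubt, and it usually
fails.

In characteristic $3$, Elduque \cite[Theorem 3.2]{Eld06} discovered five simple
Lie superalgebras of this form. Their even parts are Kostrikin's algebra
$L(1)$, $\frsp_6$, $\frpsl_6$, $\frso_{12}$ and $E_7$. He obtained them from
symplectic triple systems, four of which are built on Jordan algebras of degree
$3$, while the fifth is checked by computation. Several other constructions are
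now available. Some or all of these superalgebras have been obtained from
composition superalgebras \cite{CE07} and from Cartan matrices \cite{BGL}. They
also arise by semisimplification, in a tensor category, of Brown's
$29$-dimensional Lie algebra and of $F_4$, $E_6$, $E_7$ and $E_8$
\cite{Kannan}; see also \cite{DES,CE26,Smet}.

It will be shown here that none of these auxiliary structures is needed. In all
five cases there are gradings
\begin{equation}\label{eq:gradings}
\frs=\frs_{-2}\oplus\frs_0\oplus\frs_2,\qquad
T=T_{-3}\oplus T_{-1}\oplus T_1\oplus T_3,\qquad \dim T_{\pm3}=1,
\end{equation}
and for $\frs$ simple and $T$ irreducible this already implies the Jacobi
identity (Theorem \ref{th:criterion}). The reason is brief. An element of
$[T_3,T_{-3}]$ acts on $\frs_{-2}$ as a scalar, and $\frs_{-2}$ leads from
$T_3$ to $T_{-3}$ in three steps. In characteristic $3$ the element therefore
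has the same eigenvalue on these two lines. By duality the two eigenvalues are
opposite, so they vanish. This gives one instance of the Jacobi identity, and
all the others follow formally.

The closest earlier argument is in \cite[\S\S2--4]{Eld07}, where
\eqref{eq:bracket} is studied for spin modules, including the one for
$\frso_{12}$. The use of the tensor product of a highest and a lowest weight
vector, both for the Jacobi identity and for uniqueness, is taken from there. In
that paper the remaining instances of the identity are evaluated one at a time
in a Clifford algebra. Here they are settled without computing any bracket, and
for the five cases at once. Outside the case of $L(1)$, the gradings
\eqref{eq:gradings} are the familiar ones of Freudenthal's geometries (see
\cite{LM}).

\smallskip

\emph{Unless stated otherwise, $k$ is an algebraically closed field of
characteristic $3$ and all algebras and modules are finite dimensional over $k$.
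Ideals of superalgebras are homogeneous, and a Lie superalgebra is also required
to satisfy $[[x,x],x]=0$ for odd $x$.}

\smallskip

Section \ref{se:pairs} proves the general criterion. Section \ref{se:five}
checks its hypotheses in the five cases, which completes the proof of Elduque's
theorem (Theorem \ref{th:main}). Section \ref{se:triple} is a supplement and is
not used in that proof. It covers the construction of \cite{Eld06} for an
arbitrary symplectic triple system, and the four further superalgebras obtained
there from orthogonal triple systems.

\section{Cubic pairs and Lie superalgebras}\label{se:pairs}

\begin{definition}\label{df:pair}
A \emph{cubic pair} $(\frs,T)$ consists of a simple Lie algebra $\frs$ and an
irreducible $\frs$-module $T$, with compatible $\bZ$-gradings as in
\eqref{eq:gradings}, together with nondegenerate invariant bilinear forms:
a symmetric form $\kappa$ on $\frs$ and an alternating form $(.\vert.)$ on $T$.
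Both forms must have degree $0$, that is, components of degrees $i$ and $j$ are
orthogonal unless $i+j=0$.
\end{definition}

Write $T_3=ku$ and $T_{-3}=kv$. The following lemma makes no use of the forms.

\begin{lemma}\label{le:generation}
For a cubic pair $(\frs,T)$:
\begin{enumerate}
\item[(i)] $T_{3-2n}=\frs_{-2}^{\,n}u$ and $T_{2n-3}=\frs_2^{\,n}v$ for all
$n\geq0$;
\item[(ii)] $\frs_{-2}$ is an irreducible $\frs_0$-module;
\item[(iii)] $u\otimes v$ generates the $\frs$-module $T\otimes T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\neq0$ be an $\frs_0$-submodule of an irreducible $\frs$-module $M$, with
$\frs_{\pm2}N=0$. By the Poincar\'e--Birkhoff--Witt Theorem,
$M=\sum_{n\geq0}\frs_{\mp2}^{\,n}N$. Comparing degrees gives (i) when
$N=T_{\pm3}$. It gives (ii) when $M=\frs$ and $N\subseteq\frs_{-2}$.

Let $P$ be the submodule generated by $u\otimes v$. Since $\frs_2u=0$, item (i)
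shows that $u\otimes T\subseteq P$. Hence the submodule
$\{x\in T: x\otimes T\subseteq P\}$ of $T$ is nonzero, so it equals $T$.
\end{proof}

Define $[x,y]\in\frs$, for $x,y\in T$, by \eqref{eq:bracket}. This bracket is
symmetric, because $(sx\vert y)=-(x\vert sy)=(sy\vert x)$, and it is nonzero.
It is $\frs$-equivariant and satisfies $[T_i,T_j]\subseteq\frs_{i+j}$, because
both forms are invariant and have degree $0$. Together with the bracket of
$\frs$ and $[s,x]=-[x,s]=sx$, it makes $\frtg=\frs\oplus T$ a superalgebra.

\begin{theorem}\label{th:criterion}
For every cubic pair $(\frs,T)$, the superalgebra $\frtg=\frs\oplus T$ is a
simple Lie superalgebra.
\end{theorem}

\begin{proof}
The Jacobi identity holds when some argument is even, since $T$ is a module and
the bracket is equivariant. For odd arguments it asserts the vanishing of
\[
J(x,y,z)=[x,y]z+[y,z]x+[z,x]y.
\]
This trilinear map is symmetric, equivariant, and preserves degrees.

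\smallskip
\noindent\textbf{(i)} \emph{The element $h=[u,v]\in\frs_0$ annihilates $u$ and
$v$.}

The algebra $\frs_0$ acts on $u$ by a linear form $\chi$. It acts on $v$ by
$-\chi$, because $(u\vert v)\neq0$. Hence $h$ commutes with $\frs_0$. By Lemma
\ref{le:generation}(ii) and Schur's Lemma, $\ad h$ acts on $\frs_{-2}$ as a
scalar $c$. Since $v\in\frs_{-2}^{\,3}u$, the eigenvalue of $h$ on $v$ is
\[
-\chi(h)=\chi(h)+3c=\chi(h).
\]
So $\chi(h)=0$.

\smallskip
\noindent\textbf{(ii)} \emph{$J(u,v,T)=0$.}

For $i>-3$ we have $J(u,u,T_i)\subseteq T_{6+i}=0$. Also $[u,u]\in\frs_6=0$, so
$J(u,u,v)=2hu=0$. Thus $J(u,u,T)=0$. Applying $f\in\frs_{-2}$ to $J(u,u,z)=0$
gives $2J(u,fu,z)=0$. As $T_1=\frs_{-2}u$, this proves the first of the
equalities
\[
J(u,\,T_3+T_1,\,T)=0,\qquad J(v,\,T_{-3}+T_{-1},\,T)=0.
\]
The second follows by reversing the grading. By the symmetry of $J$, the first
shows that $J(u,v,z)=0$ for $z$ of positive degree, and the second shows it for
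$z$ of negative degree.

\smallskip
\noindent\textbf{(iii)} \emph{Conclusion.}

The tensors $t\in T\otimes T$ with $J(t\otimes T)=0$ form a submodule that
contains $u\otimes v$. So $J=0$, by Lemma \ref{le:generation}(iii). For
$s\in\frs$ and $x\in T$ we then get $s([x,x]x)=J(sx,x,x)=0$. Since $T$ has no
nonzero invariant vector, $[x,x]x=0$.

Finally, $[T,T]$ is a nonzero ideal of $\frs$, so $[T,T]=\frs$, and
$\frs T=T$. A nonzero ideal of $\frtg$ contains $\frs$ or $T$, and therefore
contains both.
\end{proof}

The next result is not needed for existence. It identifies $\frtg$ with any
other model having the same even and odd parts.

\begin{proposition}\label{pr:unique}
For a cubic pair $(\frs,T)$, every Lie superalgebra with even part $\frs$, odd
part $T$ and $[T,T]\neq0$ is isomorphic to $\frtg$.
\end{proposition}

\begin{proof}
By Lemma \ref{le:generation}(iii), an equivariant bilinear map
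$T\times T\to\frs$ is determined by its value $h'$ at $(u,v)$. In particular
$h\neq0$. As in step (i) above, $h'$ commutes with $\frs_0$.

By Schur's Lemma and the invariance of $\kappa$, a central element of $\frs_0$
acts on $\frs_{-2},\frs_0,\frs_2$ by scalars $c,0,-c$. It is determined by $c$,
because $\frs$ has no center. So the center of $\frs_0$ is $kh$, and the
centralizer of $h$ is $\frs_0$. It follows that $h'\in kh$. Thus the two
brackets on $T$ differ by a nonzero scalar, which is removed by rescaling $T$.
\end{proof}

\section{The five simple Lie superalgebras}\label{se:five}

Let $G$ be a simply connected simple algebraic group over $k$ of type $C_3$,
$A_5$, $D_6$ or $E_7$ (or, for Section \ref{se:triple}, $A_2$, $B_3$ or $F_4$).
Roots and weights are numbered as in \cite{Bou}, and $w_0$ is the longest
element of the Weyl group. Two standard facts will be used.
\begin{enumerate}
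\item[(A)] $\Lie(G)$ is the reduction modulo $3$ of a Chevalley $\bZ$-form. It
is perfect, and its quotient $\frs$ by the center is simple. The center is zero
except for $\frsl_3(k)$ and $\frsl_6(k)$, where it consists of the scalar
matrices \cite{Steinberg}.
\item[(B)] The simple $G$-module $M(\lambda)$ of highest weight $\lambda$ has
dual $M(-w_0\lambda)$. Its weight multiplicities are at most those of the
corresponding simple module in characteristic $0$. If the coefficients of
$\lambda$ in the fundamental weights are less than $3$, then $M(\lambda)$ is
irreducible for $\Lie(G)$ \cite[II.2, II.3.15, II.5]{Jantzen}.
\end{enumerate}
Scale the Killing form so that it is integral on the Chevalley $\bZ$-form and
not divisible by $3$. Its reduction is a nonzero $G$-invariant symmetric form.
The center lies in its radical, as $\Lie(G)$ is perfect. So it induces a form
$\kappa$ on $\frs$, which is nondegenerate by simplicity.

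\begin{examples}\label{ex:classical}
Take $T=M(\omega_r)$ according to the following table.
\[
\begin{array}{c|cccc}
G & C_3 & A_5 & D_6 & E_7\\ \hline
r & 3&3&6&7\\
\frs & \frsp_6(k)&\frpsl_6(k)&\frso_{12}(k)&E_7\\
\dim T & 14&20&32&56
\end{array}
\]
In the last three cases $\omega_r$ is minuscule, and $\dim T$ is the size of its
Weyl orbit. For $C_3$, the weights in characteristic $0$ are the eight weights
$\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$ and the six weights $\pm\epsilon_i$,
all of multiplicity one. Both orbits occur in $T$, because
$e_\alpha e_{-\alpha}u=2u\neq0$ for $\alpha=\epsilon_2+\epsilon_3$ and a highest
weight vector $u$. For $A_5$ we have $T=\bigwedge^3k^6$, on which the identity
matrix acts as $3=0$. So $T$ is an irreducible $\frs$-module in every case.

According to the tables in \cite{Bou}, in each case $w_0\omega_r=-\omega_r$, and
the coefficient of $\alpha_r$ is $1$ in the highest root and $\frac32$ in
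$\omega_r$. In particular $T$ has a nondegenerate $G$-invariant form
$(.\vert.)$. Give each weight space of $\frs$ and $T$, as its degree, twice the
coefficient of $\alpha_r$ in its weight. Both forms have degree $0$, being
invariant under the maximal torus. Every weight of $T$ other than $\omega_r$ is
at most $\omega_r-\alpha_r$, so $T_3$ is a line and all other degrees are odd
and smaller. By duality, the gradings have the shape \eqref{eq:gradings}.

By Lemma \ref{le:generation}(i) we may take $v=f_1f_2f_3u$ with
$f_i\in\frs_{-2}$. These elements commute, so $(u\vert v)=-(v\vert u)$. The
invariant form $(x\vert y)+(y\vert x)$ thus vanishes at $(u,v)$, and it is zero
by Lemma \ref{le:generation}(iii). Hence $(.\vert.)$ is alternating and
$(\frs,T)$ is a cubic pair. \qed
\end{examples}

For the remaining case, let $V$ be a plane with a nonzero alternating form
$\fo{.}{.}$. The maps $\gamma_{x,y}=\fo x.y+\fo y.x$ span $\frsp(V)$. For
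$x,y,z\in V$ and $s\in\frsp(V)$ one has
\begin{subequations}\label{eq:plane}
\begin{gather}
\fo xyz=\fo xzy-\fo yzx,\qquad
\gamma_{x,y}z+\gamma_{y,z}x+\gamma_{z,x}y=0,\label{eq:planea}\\
[s,\gamma_{x,y}]=\gamma_{sx,y}+\gamma_{x,sy},\qquad
\fo xys=\gamma_{sx,y}-\gamma_{x,sy},\label{eq:planeb}\\
\tr(s\gamma_{x,y})=-2\fo{sx}y=\fo{sx}y.\label{eq:planec}
\end{gather}
\end{subequations}
Only the second formula in \eqref{eq:planeb} needs comment. It suffices to take
$s=\fo w.w$, and then its right side is $-\fo xy\gamma_{w,w}=-2\fo xys$ by
\eqref{eq:planea}.

\begin{example}\label{ex:kostrikin}
Let $V_1,V_2$ be copies of $V$, with $a,b,c\in V_1$ and $x,y,z\in V_2$. Put
$\frd=\frsp(V_1)\oplus\frsp(V_2)$ and consider the $\frd$-modules
\[
\frs=\frd\oplus(V_1\otimes V_2),\qquad
T=\bigl(V_1\otimes\frsp(V_2)\bigr)\oplus V_2 .
\]
Extend the action of $\frd$ to an anticommutative product on $\frs$, and to a
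linear map $\rho:\frs\to\frgl(T)$, by the $\frd$-equivariant formulas
\begin{gather*}
[a\otimes x,b\otimes y]=\fo xy\gamma_{a,b}-\fo ab\gamma_{x,y},\\
\rho_{a\otimes x}(c\otimes s)=-\fo ac\,sx,\qquad
\rho_{a\otimes x}(z)=-a\otimes\gamma_{x,z}.
\end{gather*}
These are the algebra $L(1)$ and the $8$-dimensional module specified in
\cite[Theorem 3.2(i)]{Eld06}, and the forms below follow that paper too. (The
name refers to Kostrikin's family \cite{Kostrikin}; see \cite{Brown} for the
identification.) All the properties needed will now be verified.

To see that $\rho$ preserves brackets, only
$C=[\rho_{a\otimes x},\rho_{b\otimes y}]$ has to be examined. By
\eqref{eq:planea},
\[
Cz=\fo ab(\gamma_{y,z}x+\gamma_{z,x}y)=-\fo ab\gamma_{x,y}z,
\]
as required. With $P=\gamma_{x,sy}$ and $Q=\gamma_{sx,y}$, we have
$C(c\otimes s)=\fo bca\otimes P-\fo acb\otimes Q$. By \eqref{eq:planea} and
\eqref{eq:planeb}, the element $[a\otimes x,b\otimes y]$ sends $c\otimes s$ to
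\[
\bigl(\fo acb+\fo bca\bigr)\otimes(Q-P)+\bigl(\fo acb-\fo bca\bigr)\otimes(Q+P).
\]
This equals $-2C(c\otimes s)=C(c\otimes s)$.

The three summands $\frsp(V_1)$, $\frsp(V_2)$, $V_1\otimes V_2$ are pairwise
nonisomorphic irreducible $\frd$-modules, and each generates $\frs$ as an ideal.
So $\frs$ is simple. Hence $\rho$ is injective, which shows that $\frs$ is a Lie
algebra. The two summands of $T$ are nonisomorphic irreducible $\frd$-modules,
and $V_1\otimes V_2$ maps each onto the other. So $T$ is irreducible.

Let the summands of $\frs$, and those of $T$, be mutually orthogonal, and put
\begin{gather*}
\kappa(s,t)=(-1)^{i-1}\tr(st)\ \text{ on }\frsp(V_i),\qquad
\kappa(a\otimes x,b\otimes y)=\fo ab\fo xy,\\
(b\otimes s\vert c\otimes t)=\fo bc\tr(st),\qquad (y\vert z)=\fo yz.
\end{gather*}
These forms are nondegenerate and $\frd$-invariant; the first is symmetric and
the second alternating. Their invariance under $V_1\otimes V_2$ amounts to
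\begin{gather*}
\kappa\bigl(d,[a\otimes x,b\otimes y]\bigr)
 =\kappa\bigl([d,a\otimes x],b\otimes y\bigr)\quad(d\in\frd),\\
\bigl(\rho_{a\otimes x}(c\otimes s)\big\vert z\bigr)
 =-\bigl(c\otimes s\big\vert\rho_{a\otimes x}(z)\bigr),
\end{gather*}
and both equalities are instances of \eqref{eq:planec}.

Finally, give the two vectors of a basis of $V$ the degrees $1$ and $-1$. Then
$\frsp(V)$ is a sum of three lines of degrees $-2,0,2$. The induced gradings on
$\frs$ and $T$ have the shape \eqref{eq:gradings}, and all the maps above
preserve degrees. So $(\frs,T)$ is a cubic pair. \qed
\end{example}

\begin{theorem}[{Elduque \cite[Theorem 3.2]{Eld06}}]\label{th:main}
Over an algebraically closed field $k$ of characteristic $3$, each row of the
following table is realized by a simple Lie superalgebra $\frtg$, whose odd part
is the indicated irreducible module for its even part.
\[
\begin{array}{c|l|l|l}
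 &\dim\frtg&\frtg\subo&\frtg\subuno\\ \hline
\textup{(i)}&18=10+8&L(1)&\text{the module of Example \ref{ex:kostrikin}}\\
\textup{(ii)}&35=21+14&\frsp_6(k)&M(\omega_3)\\
\textup{(iii)}&54=34+20&\frpsl_6(k)&M(\omega_3)=\bigwedge^3k^6\\
\textup{(iv)}&98=66+32&\frso_{12}(k)&M(\omega_6),\text{ a half-spin module}\\
\textup{(v)}&189=133+56&E_7&M(\omega_7)
\end{array}
\]
Moreover, in each row $\frtg$ is unique up to isomorphism.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:criterion} and Proposition \ref{pr:unique} to the cubic
pairs in Example \ref{ex:kostrikin} and Examples \ref{ex:classical}.
\end{proof}

\begin{remark}
The modules in (ii)--(v) are those of \cite[Remark 3.3]{Eld06}. By uniqueness,
the five superalgebras are therefore isomorphic to the ones constructed there.
\end{remark}

\section{Symplectic and orthogonal triple systems}\label{se:triple}

A \emph{symplectic triple system} is a vector space $T$ with a nonzero
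alternating form $(.\vert.)$ and a trilinear product $[xyz]=d_{x,y}(z)$,
symmetric in $x$ and $y$. Each $d_{x,y}$ must be a derivation of the product
that leaves the form invariant, and
\[
[xyz]-[xzy]=(x\vert z)y-(x\vert y)z+2(y\vert z)x .
\]
An ideal is a subspace $I$ with $[TTI]+[TIT]\subseteq I$. The system is simple
if $[TTT]\neq0$ and its only ideals are $0$ and $T$. Write $d_{I,T}$ for the
span of the $d_{x,y}$ with $x\in I$ and $y\in T$. For completeness, here is the
general construction \cite[Theorem 3.1]{Eld06}, with a condensed form of its
original proof.

\begin{proposition}
Let $T$ be a symplectic triple system over any field of characteristic $3$.
Then $\frtg(T)=d_{T,T}\oplus T$, with odd bracket $[x,y]=d_{x,y}$, satisfies the
graded Jacobi identity. It is simple exactly when $T$ is simple.
\end{proposition}

\begin{proof}
The derivation property makes $d_{T,T}$ a Lie algebra and the bracket
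equivariant. The map $J$ is symmetric, so it vanishes because
\[
J(x,x,y)=[xxy]+2[xyx]=[xxy]-[xyx]=3(x\vert y)x=0.
\]
An ideal $I$ of $T$ gives the ideal $d_{I,T}\oplus I$. Conversely, the odd part
of a nonzero ideal of $\frtg(T)$ is an ideal of $T$, and it is nonzero because
$d_{T,T}$ acts faithfully. If it equals $T$, the ideal is all of $\frtg(T)$.
Lastly, $\frtg(T)$ is abelian exactly when $[TTT]=0$.
\end{proof}

The orthogonal triple systems behind the other four superalgebras of
\cite{Eld06} can also be obtained from Schur's Lemma. Let $G$, $\frs$ and
$\kappa$ be as at the start of Section \ref{se:five}. Let $W$ be a $G$-module
that is a nontrivial irreducible $\frs$-module, with a nondegenerate
$G$-invariant symmetric form $q$. Define the skew-symmetric map
$d:W\times W\to\frs$ by $\kappa(s,d_{x,y})=q(sx,y)$. The next proof imitates the
classical argument that an isotropic curvature tensor has constant curvature.

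\begin{lemma}\label{le:orthogonal}
Suppose that $q(w,w)\neq0$ and that the stabilizer $N$ of the line $kw$ in $G$
acts irreducibly on $w^\perp$. Then there is a scalar $c\in k$ such that
\begin{equation}\label{eq:orthogonal}
d_{x,y}\,y=c\bigl(q(x,y)y-q(y,y)x\bigr)\qquad(x,y\in W).
\end{equation}
\end{lemma}

\begin{proof}
The map $x\mapsto d_{x,w}w$ kills $w$ and takes values in $w^\perp$. It commutes
with $N$, which multiplies $w$ by $\pm1$. So it is a scalar on $w^\perp$, and
\eqref{eq:orthogonal} holds for $y=w$ with a suitable $c$. It then holds for all
$y\in G\cdot kw$. This set is dense: $\frs w$ is a nonzero $N$-submodule of
$w^\perp$, so $W=\frs w\oplus kw$, and the map $(g,t)\mapsto t\,gw$ has
surjective differential at $(1,1)$.
\end{proof}

\begin{theorem}[{Elduque \cite[Theorem 4.23]{Eld06}}]
There are simple Lie superalgebras $\frg$ over $k$ with the following even and
odd parts, where $V$ is the natural module for $\frsl_2(k)$.
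\[
\begin{array}{c|l|l|c}
\dim\frg&\frg\subo&\frg\subuno&\dim M(\lambda)\\ \hline
24&\frsl_2(k)\oplus\frpsl_3(k)&V\otimes M(\omega_1+\omega_2)&7\\
37&\frso_7(k)&M(\omega_3)\oplus M(\omega_3)&8\\
50&\frsl_2(k)\oplus\frsp_6(k)&V\otimes M(\omega_2)&13\\
105&\frsl_2(k)\oplus F_4&V\otimes M(\omega_4)&25
\end{array}
\]
\end{theorem}

\begin{proof}
Let $W=M(\lambda)$ as in the table. For $A_2$, $C_3$ and $F_4$, the weight
$\lambda$ is the highest short root, and $\dim W=7,13,25$ \cite{Lubeck}. (For
$A_2$, $W$ is the adjoint module $\frpsl_3(k)$.) The module is self-dual of odd
dimension, hence orthogonal. Its nonzero weights are the $6$, $12$ or $24$ short
roots, each of multiplicity one, so its zero weight space is a nonisotropic line
$kw$. The normalizer of the maximal torus permutes the other weight spaces
transitively, so it is irreducible on $w^\perp$. For $B_3$, the spin module $W$
is orthogonal, and the stabilizer of a nonisotropic vector $w$ is a group of
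type $G_2$, irreducible on $w^\perp$ (see \cite{Igusa}). So Lemma
\ref{le:orthogonal} applies in all four cases.

To find $c$, take $y$ of weight $\lambda$ and $x$ of weight $-\lambda$ with
$q(x,y)=1$. Then $d_{x,y}$ lies in the zero weight space $\frh$ of $\frs$, we
have $\kappa(h,d_{x,y})=-\lambda(h)$ for $h\in\frh$, and $c=\lambda(d_{x,y})$.
If $\lambda$ is a root, $d_{x,y}$ is a nonzero multiple of
$[e_\lambda,e_{-\lambda}]$, so $c\neq0$. For $B_3$ we have
$\lambda=\frac12(\epsilon_1+\epsilon_2+\epsilon_3)$, and $c$ is a multiple of
its squared length $\frac34=0$.

Now follow the known construction \cite{EKO}. Put $\frg\subuno=V\otimes W$. Put
$\frg\subo=\frsp(V)\oplus\frs$ if $c\neq0$, and $\frg\subo=\frs$ if $c=0$.
Define the symmetric equivariant bracket
\[
[a\otimes x,b\otimes y]=c\,q(x,y)\gamma_{a,b}-\fo ab\,d_{x,y}.
\]
Let $\fo ab=1$ and $z=a\otimes x+b\otimes y$. Then $\frac12[[z,z],z]$ equals
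\[
a\otimes\bigl(d_{y,x}x-cq(x,y)x+cq(x,x)y\bigr)
-b\otimes\bigl(d_{x,y}y-cq(x,y)y+cq(y,y)x\bigr),
\]
which is $0$ by \eqref{eq:orthogonal}. Linearization gives the Jacobi identity.

The even part acts faithfully on the odd part, and it equals
$[\frg\subuno,\frg\subuno]$. So a nonzero ideal meets $\frg\subuno$. If
$c\neq0$, it contains the irreducible module $\frg\subuno$. If $c=0$, it
contains $a\otimes W$ for some $a\neq0$, and hence contains $\frs$. In both
cases it is all of $\frg$.
\end{proof}

\begin{thebibliography}{EKO03}

\bibitem[BGL09]{BGL}
S.~Bouarroudj, P.~Grozman, and D.~Leites, \emph{Classification of finite
dimensional modular Lie superalgebras with indecomposable Cartan matrix}, SIGMA
\textbf{5} (2009), Paper 060.

\bibitem[Bou02]{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras. Chapters 4--6}, Springer,
Berlin, 2002.

\bibitem[Bro90]{Brown}
G.~Brown, \emph{Structure of certain simple Lie algebras of characteristic
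three}, Contemp. Math. \textbf{110} (1990), 27--31.

\bibitem[CE07]{CE07}
I.~Cunha and A.~Elduque, \emph{An extended Freudenthal Magic Square in
characteristic $3$}, J. Algebra \textbf{317} (2007), 471--509.

\bibitem[CE26]{CE26}
I.~Cunha and A.~Elduque, \emph{$J$-ternary algebras, structurable algebras, and
Lie superalgebras}, Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat.
\textbf{120} (2026), Paper 59.

\bibitem[DES24]{DES}
A.~Daza-Garc\'{\i}a, A.~Elduque, and U.~Sayin, \emph{From octonions to
composition superalgebras via tensor categories}, Rev. Mat. Iberoam.
\textbf{40} (2024), 129--152.

\bibitem[Eld06]{Eld06}
A.~Elduque, \emph{New simple Lie superalgebras in characteristic $3$},
J. Algebra \textbf{296} (2006), 196--233; arXiv:math/0412395.

\bibitem[Eld07]{Eld07}
A.~Elduque, \emph{Some new simple modular Lie superalgebras}, Pacific J. Math.
\textbf{231} (2007), 337--359.

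\bibitem[EKO03]{EKO}
A.~Elduque, N.~Kamiya, and S.~Okubo, \emph{Simple $(-1,-1)$ balanced
Freudenthal Kantor triple systems}, Glasg. Math. J. \textbf{45} (2003),
353--372.

\bibitem[Igu70]{Igusa}
J.~Igusa, \emph{A classification of spinors up to dimension twelve}, Amer. J.
Math. \textbf{92} (1970), 997--1028.

\bibitem[Jan03]{Jantzen}
J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math.
Soc., Providence, RI, 2003.

\bibitem[Kan21]{Kannan}
A.~S. Kannan, \emph{New constructions of exceptional simple Lie superalgebras
with integer Cartan matrix in characteristics $3$ and $5$ via tensor
categories}, arXiv:2108.05847.

\bibitem[Kos01]{Kostant}
B.~Kostant, \emph{The Weyl algebra and the structure of Lie superalgebras of
Riemannian type}, arXiv:math/0106171.

\bibitem[Kos70]{Kostrikin}
A.~I. Kostrikin, \emph{A parametric family of simple Lie algebras}, Izv. Akad.
Nauk SSSR Ser. Mat. \textbf{34} (1970), 744--756.

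\bibitem[LM01]{LM}
J.~M. Landsberg and L.~Manivel, \emph{The projective geometry of Freudenthal's
magic square}, J. Algebra \textbf{239} (2001), 477--512.

\bibitem[L\"ub01]{Lubeck}
F.~L\"ubeck, \emph{Small degree representations of finite Chevalley groups in
defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001), 135--169.

\bibitem[Sme25]{Smet}
M.~Smet, \emph{Semisimplifying Lie algebras of $J$-ternary algebras in
characteristic $3$}, arXiv:2506.23778.

\bibitem[Ste61]{Steinberg}
R.~Steinberg, \emph{Automorphisms of classical Lie algebras}, Pacific J. Math.
\textbf{11} (1961), 1119--1129.

\end{thebibliography}

\end{document}
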